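# Total Spin Blockade in One-Dimensional Quantum Dots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sequential tunneling through a one-dimensional Wigner molecule is analyzed for an arbitrary electron number $n$. It is proved that spin selection rules can switch the current off completely while the ground-state transition is allowed. If the drain accepts electrons from all levels, the low-temperature current threshold is the largest addition energy of the spin sectors below full polarization. This holds for any barrier asymmetry and any spin-conserving relaxation. From six electrons on, it can produce a negative differential conductance whose peak-to-valley ratio diverges as $T\to0$. At $T=0$ one Coulomb step contains up to $\lfloor n/2\rfloor-2$ separate windows of zero current, and this number is attained. The results hold for Clebsch–Gordan rates and, for almost all exchange constants, for the microscopic tunneling amplitudes.

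PACS: 73.23.Hk, 73.63.Kv, 75.10.Pq

The current through a weakly coupled quantum dot can fall when the bias is raised. Pfaff *et al.* [1] traced this to spin. In their calculation for up to four electrons in a one-dimensional (1D) well, the fully polarized level decays slowly. It reduces the current by a finite factor, at most once per Coulomb step. A second spin blockade, caused by ground-state spins that differ by more than $1/2$ [2], is excluded in 1D by the Lieb–Mattis theorem [3]. Later work on 1D dots computed the amplitudes from few-electron wave functions [4]. Partial current reductions due to nonmaximal spins were found in a Luttinger-liquid dot with sufficiently asymmetric barriers [5].

Nearly complete suppression by a blocking state is known for double dots [6] and molecular magnets [7]. The mechanism closest to ours was found numerically by Reckermann *et al.* [8], for a mixed-valence dimer in which current-driven vibrations feed a spin trap.

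We show below that the spin excitations of a single 1D dot suffice for a total blockade. It needs no vibrations, no barrier asymmetry and no fully polarized level. We determine its threshold exactly for every $n$.

We keep two charge states, $n-1$ and $n$ with $n\ge3$, and the lowest multiplet of each. This is appropriate when the bias and the multiplet widths are small compared with the charging and vibrational energies. The multiplet of $m$ electrons is described by an open Heisenberg chain [9,10],

$$H_m=F_m+\sum_{i=1}^{m-1}J_i^{(m)}(\Pi_{i,i+1}-1),\qquad J_i^{(m)}>0, \tag{1}$$

where $\Pi_{i,i+1}$ exchanges two spins. The fully polarized level has the highest energy, $F_m$, which includes the charging and gate terms. The uniform chain $J_i^{(m)}=J_m$ reproduces Table I of [1], where $J_m$ is called $t_m$. We use the Lieb–Mattis theorem in the following form [3]: the lowest level of (1) with total spin $S$ is nondegenerate apart from its Zeeman states, and its energy increases strictly with $S$.

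Levels with $n$ electrons are labeled $a$, and those with $n-1$ electrons $b$. Let $\Gamma_{ji}$ be the rate from $i$ to $j$. Barrier $\alpha={\rm L,R}$ contributes

$$\Gamma^\alpha_{ab}=t^\alpha\frac{w^\alpha_{ab}}{g_b}f_\alpha(E_a-E_b),\qquad 
\Gamma^\alpha_{ba}=t^\alpha\frac{w^\alpha_{ab}}{g_a}\,[1-f_\alpha(E_a-E_b)]. \tag{2}$$

Here $t^\alpha>0$, and $f_\alpha$ is the Fermi function with chemical potential $\mu_\alpha$ and inverse temperature $\beta$. The factor $g>0$ depends only on the spin. The weight $w^\alpha_{ab}\ge0$ vanishes unless $S_a-S_b=\pm1/2$.

Phonons connect levels of equal charge and spin, with rates $r_{ij}[n_{\rm B}(|E_i-E_j|)+\Theta(E_i-E_j)]$. Here $n_{\rm B}$ is the Bose function, $\Theta$ is the step function, and the $r_{ij}=r_{ji}\ge0$ are arbitrary. Levels of equal charge and spin are taken to be nondegenerate, so that coherences can be neglected. As in [1], the populations and the current follow from

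$$\dot P_j=\sum_{i\ne j}(\Gamma_{ji}P_i-\Gamma_{ij}P_j),\qquad I=e\sum_{a,b}(\Gamma^{\rm R}_{ba}P_a-\Gamma^{\rm R}_{ab}P_b). \tag{3}$$

We need only one property of the weights.

**(C)** *The lowest $n$-electron level of each spin $S$ has $w^{\rm L},w^{\rm R}>0$ with every level $b$ of spin $S\pm1/2$. Every other $n$-electron level has $w^{\rm R}>0$ with at least one $b$.*

The rule of [1] assigns probabilities $(S+1)/(2S+1)$ and $S/(2S+1)$ to $S\to S\pm1/2$. It is Eq. (2) with $g=(2S+1)^2$ and $w=(2S_a+1)(2S_b+1)/2$, so it satisfies (C). So does any Clebsch–Gordan model with nonzero reduced matrix elements. The microscopic weights are treated further below.

We call the $(n-1)$-electron levels of spin $s$ "sector $s$". Here $s$ runs from $s_0\in\{0,1/2\}$ to $s_1=(n-1)/2$. Let $E_s^-$ and $E_s^+$ be the lowest and highest energies in the sector. The lowest level that sector $s$ can reach by tunneling is the lowest $n$-electron level of spin $|s-1/2|$. We call it $a_s$ and its energy $\epsilon_s$. Two addition energies matter:

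$$\theta_s=\epsilon_s-E_s^-,\qquad u_s=\epsilon_s-E^+_{s-1}. \tag{4}$$

The first is needed to leave the bottom of sector $s$. The second is the least energy needed to climb towards sector $s$ from sector $s-1$. The usual Coulomb threshold is $\mu_0=\theta_{s_0}$. We define

$$\mu^*=\max_{s<s_1}\theta_s,\qquad \delta=\min_{s_0<s<s_1}(\theta_s-u_s)=\min_{s_0<s<s_1}(E^+_{s-1}-E^-_s), \tag{5}$$

with $\delta=\infty$ for $n\le4$.

The gap $\delta$ is always positive. To see this for $n\ge5$, let $j=\lfloor(n-1)/2\rfloor$ label the middle bond of the shorter chain. The two halves, each fully polarized, can be coupled to any total spin $s$. Only bond $j$ then lowers the energy, so $E_s^+\ge F_{n-1}-2J_j$. On the other hand, a singlet on bond $j$ with all other spins up has spin $s_1-1$. Its mean energy is $F_{n-1}-2J_j-(J_{j-1}+J_{j+1})/2$. By Lieb–Mattis, this bounds $E_s^-$ from above for all $s<s_1$. Hence $\delta\ge(J_{j-1}+J_{j+1})/2$.

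Unless stated otherwise we take $\mu_{\rm L}>\mu_{\rm R}$ and

$$\mu_{\rm R}<\mu_0-B,\qquad B=F_{n-1}-E^-_{s_0}. \tag{6}$$

Thus $B$ is the width of the $(n-1)$-electron multiplet, and every transition energy $E_a-E_b$ lies above $\mu_{\rm R}$.

The mechanism is easiest to see for $n=6$ and uniform chains (Table I). An electron leaving for the drain can leave the highest doublet behind. From there the lowest triplet can be entered if $\mu_{\rm L}>u_{3/2}=\mu_0+0.98J_6-5.03J_5$. The triplet can decay into the lowest quartet, which phonons cannot relax and which cannot reach the singlet. Its cheapest exit is back to the triplet, at $\theta_{3/2}=\mu_0+0.98J_6-2.24J_5$. For $J_6>2.28J_5$ this exceeds $\mu_0$. The dot then gets stuck although the ground-state transition lies in the bias window.

We now turn to general $n$. We write $x_+=\max(x,0)$, and $c,C$ for positive constants that do not depend on $T$.

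**Result 1.** *Assume (C) and (6). For all sufficiently low $T>0$ the stationary current obeys*

$$c\,e^{-\beta(\mu^*-\mu_{\rm L})_+}\;\le\; I\;\le\; C\,e^{-\beta\min\{(\mu^*-\mu_{\rm L})_+,\;\delta\}}. \tag{7}$$

*Thus $I\to0$ as $T\to0$ if and only if $\mu_{\rm L}<\mu^*$. For $\mu^*-\delta\le\mu_{\rm L}<\mu^*$ the activation energy is exactly $\mu^*-\mu_{\rm L}$.*

For the proof put $\mu=\mu_{\rm L}$, $p=\sum_aP_a$ and $p_s=P_{a_s}$. By (C), the stationary state is unique. The function $f_{\rm L}(E)$ lies between $\frac12e^{-\beta(E-\mu)_+}$ and $e^{-\beta(E-\mu)_+}$. We use three elementary facts.

(a) All rates are bounded. Stationarity of level $j$ therefore gives $P_j\ge c\,\Gamma_{ji}P_i$ for every $i$.

(b) By (6), $1-f_{\rm R}\ge1/2$ for all transitions. So $a_s$ decays at a rate $\ge c$ into every level of adjacent spin, and every $a$ does so into some $b$.

(c) Let $k_b$ be the total tunneling rate out of a level $b$ in sector $s$. Since $f_{\rm R}\le f_{\rm L}$ and $a_s$ is the lowest final level,

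$$c\,f_{\rm L}(\epsilon_s-E_b)\le\Gamma_{a_sb}\le k_b\le C f_{\rm L}(\epsilon_s-E_b).$$

Phonons do not leave a sector. The tunneling flux into sector $s$ therefore equals $\sum_{b\in s}k_bP_b$, which by (a) and (c) is at most $Cp_s$. By (b), $a_{s+1}$ feeds this sector, so $p_{s+1}\le Cp_s$. Since every $a$ feeds some sector, we obtain

$$p\le Cp_{s_0}. \tag{8}$$

The same flux bound shows that $I$ is comparable to $p$. By (b), the outgoing part of the current in (3) lies between $cp$ and $Cp$. For every transition energy $E$,

$$f_{\rm R}(E)/f_{\rm L}(E)\le2e^{-\beta\min(E-\mu_{\rm R},\,\mu_{\rm L}-\mu_{\rm R})}\to0 .$$

The backflow from the drain is thus a vanishing fraction of $\sum_bk_bP_b\le Cp$. Hence $cp\le I\le Cp$ at low $T$.

Next, apply (a) twice along the path from $a_{s-1}$, through the highest level of sector $s-1$, to $a_s$. This gives

$$p_s\ge c\,e^{-\beta(u_s-\mu)_+}\,p_{s-1}. \tag{9}$$

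The third inequality expresses the trapping:

$$p_s\le C\,e^{-\beta(\theta_s-\mu)}. \tag{10}$$

To derive it for arbitrary relaxation, write $P_b=Q_bh_b$ in sector $s$, with $Q_b=e^{-\beta(E_b-E_s^-)}$. By detailed balance of the phonon rates, $K_{bb'}=\Gamma_{b'b}Q_b$ is symmetric. Stationarity reads

$$(Mh)_b\equiv Q_bk_bh_b+\sum_{b'}K_{bb'}(h_b-h_{b'})=\phi_b,$$

where $\phi_b\ge0$ is the tunneling flux into $b$. The matrix $M$ is symmetric and strictly diagonally dominant, with nonpositive off-diagonal entries. It is therefore positive definite, and $M^{-1}$ has nonnegative entries.

Label the lowest level of the sector by $0$, and let $\mathbf 1=(1,\dots,1)$. The Cauchy–Schwarz inequality gives $(M^{-1})_{00}\,(\mathbf 1^TM\mathbf 1)\ge1$. Hence

$$1\ge P_0=h_0\ge(M^{-1})_{00}\,\phi_0\ge\frac{\phi_0}{\sum_bQ_bk_b}.$$

By (b), $\phi_0\ge cp_s$. By (c) and $f_{\rm L}(E)\le e^{-\beta(E-\mu)}$, each $Q_bk_b$ is at most $Ce^{-\beta(\theta_s-\mu)}$. This proves (10).

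Combining (8)–(10), we find for every $s$

$$I\le C\exp\Big\{-\beta\Big[\theta_s-\mu-\sum_{s_0<s'\le s}(u_{s'}-\mu)_+\Big]\Big\}. \tag{11}$$

Let $s^*$ attain the maximum in (5). If $u_{s'}\le\mu$ for all $s_0<s'\le s^*$, take $s=s^*$, and the bracket equals $\mu^*-\mu$. Otherwise take the first $s$ with $u_s>\mu$, and the bracket equals $\theta_s-u_s\ge\delta$. Together with $I\le C$, this is the upper bound in (7).

For the lower bound, (a) and (c) give $P_b\le Cp\,e^{\beta(\mu^*-\mu)_+}$ for every $b$ with spin below $s_1$. The remaining level is fully polarized. Its population $P_F$ obeys $p_{s_1}\ge c\,f_{\rm L}(\theta_{s_1})P_F$.

Now balance the flux between the levels with spin $\le s_1-1$ and those with larger spin. The downward flux is at least $cp_{s_1}$. Every upward transition starts in sector $s_1-1$ and costs at least $\theta_{s_1}$, because $E_b\le F_{n-1}$. The upward flux is therefore at most $Cf_{\rm L}(\theta_{s_1})\sum_{b\in s_1-1}P_b$. It follows that $P_F\le C\sum_{b\in s_1-1}P_b$. Summing all populations gives $1\le Cp\,e^{\beta(\mu^*-\mu)_+}$, which completes the proof.

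Whether $\mu^*$ exceeds $\mu_0$ depends only on the spectrum. For $n\le5$, every $a_s$ with $s<s_1$ is the ground level, so $\mu^*=\mu_0$. The effect is thus absent for the electron numbers studied in [1]. For $n\ge6$, let $G>0$ be the smallest gap between the lowest $n$-electron levels of successive spins. Taking $s=3/2$ for even $n$ and $s=2$ for odd $n$ gives $\mu^*\ge\mu_0+G-B$.

For long chains a small difference of the exchange constants is enough. Take uniform chains with $J_n\ge J_{n-1}$ and $n\ge5$, and put $\mu_F=F_n-F_{n-1}$. Then

$$\mu_F-8J_n+3J_{n-1}\le\mu^*\le\mu_F . \tag{12}$$

For the left inequality take $s=s_1-1$. The level $a_s$ has two flipped spins and thus at most four antiparallel bonds, so $\epsilon_s\ge F_n-8J_n$. The singlet trial state used above gives $E_s^-\le F_{n-1}-3J_{n-1}$. For the right inequality, append a down spin to the lowest state of sector $s$ with $S_z=s$. This trial state gives $\epsilon_s-F_n\le E_s^--F_{n-1}$.

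Let $W_mJ_m$ be the width of the $m$-electron multiplet. A product of dimers gives $W_n\ge5(n-1)/4$. Appending an unpolarized spin gives $W_n\ge W_{n-1}+1/2$. Since $\mu_F-\mu_0=W_nJ_n-W_{n-1}J_{n-1}$, Eq. (12) yields

$$\mu^*-\mu_0\ge\frac{5n-37}{4}\,(J_n-J_{n-1})-\frac92J_{n-1}. \tag{13}$$

For $n\ge8$, total blockade therefore occurs whenever $J_n/J_{n-1}>1+18/(5n-37)$. At any fixed ratio above one, the blocked range grows linearly with $n$.

In a well of fixed length $L$, an added electron raises the density and hence $J$. Semiclassically $J_m\propto\exp(-2.8\sqrt{r_s/a_{\rm B}})$, with $r_s=L/(m-1)$ and the Bohr radius $a_{\rm B}$ [10]. This suggests that the condition holds at large $n$ for $r_s\gtrsim7a_{\rm B}$, and that $B<G$ at fixed $n$ for large $L$. These two estimates are not used in the proofs.

Result 1 implies a negative differential conductance of unlimited depth. Sweep the bias as

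$$\mu_{\rm L}=\mu_0+\kappa eV,\qquad \mu_{\rm R}=\mu_0-(1-\kappa)eV,\qquad 0<\kappa<1.$$

At $V=0$ the populations are those of equilibrium. A bias changes each rate by a factor between $e^{-\beta eV}$ and $e^{\beta eV}$. By Kirchhoff's tree formula [11], each $P_i$ is a ratio of homogeneous polynomials of degree $N-1$ in the rates, with nonnegative coefficients. Here $N$ is the number of levels. So $P_i$ changes by at most a factor $e^{2N\beta eV}$.

If $2NeV$ is below the smallest excitation energy, only the two ground levels $a,b$ remain populated as $T\to0$. The current then tends to

$$e\,\big[g_b/(t^{\rm L}w^{\rm L}_{ab})+g_a/(t^{\rm R}w^{\rm R}_{ab})\big]^{-1}>0 .$$

At the larger biases

$$B/(1-\kappa)<eV<(\mu^*-\mu_0)/\kappa, \tag{14}$$

Eq. (7) makes the current exponentially small. Whenever the range (14) is nonempty, the peak-to-valley ratio diverges exponentially in $1/T$.

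Equation (11) includes traps that are filled only by rare thermal events. Such dominance of long-lived states is a general feature of driven rate equations [12]. At $T=0$ these events are absent, and the blocked range can split up.

**Result 2.** *Assume (C), (6) and $n\ge4$. Let $T=0$, let $\mu_{\rm L}>\mu_0$ differ from all transition energies, and start from the $(n-1)$-electron ground level. Put $U_s=\max(\mu_0,u_{s_0+1},\dots,u_s)$. The long-time current is exactly zero if and only if*

$$U_s<\mu_{\rm L}<\theta_s\quad\text{for some } s_0<s<s_1. \tag{15}$$

*There are at most $\lfloor n/2\rfloor-2$ such windows. If $B<G$, there are exactly that many. Each is then at least $\delta$ wide and has conducting ranges on both sides.*

Indeed, (8) and (9) remain valid at $T=0$, with step functions in place of the exponentials. If (15) holds, they give $p\le Cp_s$. The lowest level of sector $s$ is fed by $a_s$ and has no exit. Stationarity thus forces $p_s=0$, and hence $I=0$.

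Conversely, sector $s$ can be reached only if $\mu_{\rm L}>U_s$. If (15) fails, every reachable sector has $\theta_s<\mu_{\rm L}$. This includes $s=s_1$, since $\theta_{s_1}\le u_{s_1}$. Every reachable $b$ then tunnels at a rate $\ge c$, so $p>0$ and $I>0$.

For odd $n$ the window with $s=1$ is empty, because $\theta_1<\mu_0$. This leaves $\lfloor n/2\rfloor-2$ values of $s$ for either parity. If $B<G$, each of them satisfies

$$u_s>\epsilon_{s-1}+B-F_{n-1}=\epsilon_{s-1}-E^-_{s_0}\ge\max(\theta_{s-1},\mu_0).$$

Since also $\theta_s-u_s\ge\delta$, the windows are the separated intervals $(u_s,\theta_s)$. This proves Result 2.

The limit of one negative step per Coulomb step, stated in [1], therefore fails for $n\ge8$, even with the rates used there.

Results 1 and 2 describe different time scales. At small $T>0$, a dot biased between two windows leaves the conducting sectors at a rate of at most $Ce^{-\beta(u_s-\mu_{\rm L})}$. Here $s$ is the first sector that cannot be reached at $T=0$. The conducting ranges thus persist for an exponentially long time before (7) takes over.

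The windows survive weak spin relaxation. Add arbitrary charge-conserving transitions with rates at most $\gamma$. They add $C\gamma$ to the flux out of a sector, and at most $C\gamma$ to each $k_b$ in the matrix $M$. The right sides of (8) and (10) therefore increase by $C\gamma$, while (9) is unchanged. Inside the window (15) we obtain

$$I\le C\big[\gamma+e^{-\beta(\theta_s-\mu_{\rm L})}\big].$$

It remains to check (C) for the microscopic amplitudes. An electron entering a Wigner molecule attaches its spin to the nearer end of the chain [13]. Absorbing the orbital overlap in $t^\alpha$, we have $g=2S+1$ and

$$w^{\rm R}_{ab}=\sum_{M,M',\sigma}\big|\langle a,M|\big(|b,M'\rangle\otimes|\sigma\rangle\big)\big|^2 . \tag{16}$$

The weight $w^{\rm L}_{ab}$ has $|\sigma\rangle$ in front. Completeness gives $\sum_bw^{\rm R}_{ab}=g_a$, so the second part of (C) is automatic. Under (6) and at $T=0$, every $n$-electron level thus empties into the drain at the same rate $t^{\rm R}$. The polarized level has no reduced decay rate here, so the present effect is distinct from that of [1].

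**Result 3.** *Fix any exchange constants of the $(n-1)$-electron chain. The microscopic weights satisfy (C) for all $J=(J^{(n)}_1,\dots,J^{(n)}_{n-1})$ outside a closed set of measure zero.*

To prove this, fix $b$, a barrier, and $S=S_b\pm1/2$. Let $V_S$ be the space of $n$-spin states with total spin $S$ and $S_z=S$. Coupling $b$ to the added end spin gives a unit vector $v\in V_S$. The weight in question is

$$w=(2S+1)\,|\langle\psi(J)|v\rangle|^2,$$

where $\psi(J)$ is the ground state of $H_n$ in $V_S$. This state is nondegenerate, so $w$ is real analytic on the connected set $J_i>0$. Either its zeros form a closed set of measure zero, or $v$ is orthogonal to every $\psi(J)$ and to all their limits.

We exclude the second case by showing that these limits include all valence-bond states. Such a state is a product of singlets along noncrossing arcs and of $2S$ unpaired up spins, none of which lies under an arc. These states form a basis of $V_S$ [14]. The construction uses a hierarchy of couplings, as in [15].

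Fully paired patterns are obtained by induction on their length, starting from a single singlet. If a pattern consists of two patterns side by side, approximate each one and let the bond between them tend to zero. Otherwise an arc joins the two ends. Choose the inner couplings so that the inner ground state $\chi$ approximates the inner pattern, and let the two outer bonds tend to zero. The ground state is a singlet by Lieb–Mattis, and its limit lies in the product of $\chi$ with two free spins. The only singlet in that space is $\chi$ times the singlet of the end spins.

A general pattern consists of fully paired segments and single spins. Approximate each segment and let the bonds between the pieces tend to zero. The lowest state in $V_S$ then becomes the product of the segment ground states with all single spins up. Every basis vector is thus a limit of $\psi(J)$, and the second case would force $v=0$. As (C) involves finitely many weights, Result 3 follows.

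To summarize, spin selection rules can extinguish the sequential current through a 1D dot despite Lieb–Mattis ordering. The threshold moves from $\mu_0$ to $\mu^*$, which depends on the spectrum alone. Six electrons is the smallest number for which the two can differ. The resulting negative differential conductance becomes arbitrarily deep at low temperature. At $T=0$ the current can drop to zero $\lfloor n/2\rfloor-2$ times within one Coulomb step.

These statements concern the rate equation (3) for two multiplets. Cotunneling will add a leakage current, and our constants are not uniform in $n$. Exactly uniform chains are covered for Clebsch–Gordan rates. For the microscopic weights, Result 3 covers chains arbitrarily close to uniform, but it does not decide whether the uniform chain itself satisfies (C).

**TABLE I.** Excitation energies of uniform chains with five and six electrons. They follow from the eigenvalues $\lambda$ of $\sum_i(1-\Pi_{i,i+1})$ in the valence-bond basis. One flipped spin among $m$ gives $\lambda=2-2\cos(\pi k/m)$. The five-spin doublets have $\lambda=3\pm\sqrt2$ or $\lambda^3-10\lambda^2+27\lambda-16=0$. The lowest six-spin singlet belongs to the largest root of $\lambda^4-16\lambda^3+84\lambda^2-164\lambda+92$. The lowest triplet belongs to the largest root of $[(\lambda-4)^2-2](q^2-2)=(q+2)(3q+4)$, where $q=\lambda^2-6\lambda+6$.

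| Electrons | Spin | Level | Excitation energy |
|---|---|---|---|
| 5 | 1/2 | lowest | $0$ |
| 5 | 1/2 | highest | $5.033\,J_5$ |
| 5 | 3/2 | lowest | $2.238\,J_5$ |
| 5 | 5/2 | only | $5.856\,J_5$ |
| 6 | 0 | lowest | $0$ |
| 6 | 1 | lowest | $0.983\,J_6$ |
| 6 | 2 | lowest | $3.755\,J_6$ |
| 6 | 3 | only | $7.487\,J_6$ |

**References**

[1] W. Pfaff, D. Weinmann, W. Häusler, B. Kramer, and U. Weiss, Z. Phys. B **96**, 201 (1994); see also D. Weinmann *et al.*, Europhys. Lett. **26**, 467 (1994).

[2] D. Weinmann, W. Häusler, and B. Kramer, Phys. Rev. Lett. **74**, 984 (1995).

[3] E. Lieb and D. Mattis, Phys. Rev. **125**, 164 (1962); J. Math. Phys. **3**, 749 (1962).

[4] K. Jauregui, W. Häusler, D. Weinmann, and B. Kramer, Phys. Rev. B **53**, R1713 (1996).

[5] F. Cavaliere, A. Braggio, J. T. Stockburger, M. Sassetti, and B. Kramer, Phys. Rev. Lett. **93**, 036803 (2004).

[6] K. Ono, D. G. Austing, Y. Tokura, and S. Tarucha, Science **297**, 1313 (2002); B. Muralidharan and S. Datta, cond-mat/0702161.

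[7] C. Romeike *et al.*, cond-mat/0502091; H. B. Heersche *et al.*, Phys. Rev. Lett. **96**, 206801 (2006).

[8] F. Reckermann, M. Leijnse, and M. R. Wegewijs, arXiv:0802.3498.

[9] W. Häusler, Z. Phys. B **99**, 551 (1996); K. A. Matveev, Phys. Rev. B **70**, 245319 (2004).

[10] A. D. Klironomos, R. R. Ramazashvili, and K. A. Matveev, Phys. Rev. B **72**, 195343 (2005); M. M. Fogler and E. Pivovarov, Phys. Rev. B **72**, 195344 (2005).

[11] J. Schnakenberg, Rev. Mod. Phys. **48**, 571 (1976).

[12] C. Maes and K. Netočný, arXiv:1207.1122.

[13] G. A. Fiete, J. Qian, Y. Tserkovnyak, and B. I. Halperin, Phys. Rev. B **72**, 045315 (2005); J. S. Meyer and K. A. Matveev, arXiv:0808.2076.

[14] G. Rumer, E. Teller, and H. Weyl, Nachr. Ges. Wiss. Göttingen, Math.-Phys. Kl., 499 (1932).

[15] S.-k. Ma, C. Dasgupta, and C.-k. Hu, Phys. Rev. Lett. **43**, 1434 (1979).
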